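\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{A Short Proof of the Statistical Taylor Theorem\\ for Truncated Densities}
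\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistical Taylor theorem of Daskalakis, Kontonis, Tzamos and Zampetakis says that a density on $[0,1]^d$ with a sufficiently smooth logarithm can be learned on the \emph{whole} cube from samples observed only in a subset of volume $\alpha$. We give a short, self-contained proof. It uses Lagrange interpolation along a segment and a telescoping sum for an unconstrained stochastic gradient method.

The argument needs no Carbery--Wright inequality, no Kullback--Leibler estimates, no rejection sampling and no projection step. It also improves the stated sample complexity: the dependence on the accuracy $\eps$ drops from $\eps^{-O(d+\log(1/\alpha))}$ to a fixed power of $1/\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A classical approach to non-parametric density estimation is to model the log-density by a polynomial whose degree grows with the sample size \cite{BS91}. When the samples cover the support, the polynomial only has to fill the gaps between them. Truncated data ask for more. If every sample outside a survival set $S$ is discarded, the estimate must also be correct in regions from which no data will ever arrive.

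Daskalakis, Kontonis, Tzamos and Zampetakis \cite{DKTZ21} showed that smoothness makes this possible. Suppose that a density on $[0,1]^d$ is proportional to $e^f$, where $|f|\le B$ and the derivatives of $f$ of each large order $n$ are bounded by $M^n$, and suppose that $\vol(S)\ge\alpha$. Their main theorem \cite[Theorem 4.1]{DKTZ21} gives an algorithm that uses $N$ truncated samples and $\poly(N)$ time to find a polynomial log-density of degree $k$ with total variation error $\eps$ on the whole cube, where
\begin{equation}\label{eq:old}
k=\widetilde\Omega\big(d^3M/\alpha^2+B\big)+2\log(1/\eps),
\qquad
N=2^{\widetilde O(d^4M/\alpha^2+Bd)}\,(1/\eps)^{O(d+\log(1/\alpha))}.
\end{equation}

Their proof, the only one we know of, maximizes the truncated likelihood. It passes from likelihood to total variation on $S$, and from there to total variation on the cube through a ``Distortion of Conditioning'' lemma, which rests on the Carbery--Wright inequality \cite{CW01} and an estimate from \cite{BS91}. That lemma requires the fitted polynomial to be bounded on the cube, and so does the rejection sampler that supplies the gradients. The iterates are therefore projected onto the set of bounded polynomials. This calls for coefficient bounds for such polynomials, the ellipsoid method, and Renegar's algorithm for the existential theory of the reals \cite{Ren92}.

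Our goal is to prove the theorem without these components. The main observation is that \emph{the iterates never have to be bounded}. To extrapolate, it is enough that a polynomial be close to the log-density on half of $S$, whatever it does on the other half. A gradient method with a capped exponential delivers this weak guarantee directly.

\medskip
\noindent\textbf{Further Related Work.}
Projected stochastic gradient descent is the standard tool in parametric truncated statistics \cite{DGTZ18,LWZ23}. Kalavasis, Zadik and Zampetakis \cite{KZZ24} derive general transfer inequalities for polynomials from the Carbery--Wright inequality. Wei, Zampetakis and Sous \cite{WZS26} bound the extrapolation error of polynomial regression in several ways, one of which is the Remez inequality. Substituting such an inequality into the proof of \cite{DKTZ21} would still leave its sampler and its projection step in place.

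The tools that we use are known, and our contribution is to combine them so that no constraint is needed. Bounding a polynomial by its values on a set of positive measure goes back to Remez \cite{Rem36}, and the reduction from a convex body to a ray is due to Brudnyi and Ganzburg \cite{BG73}. Yomdin \cite{Yom13} gives versions for smooth functions. Our Lemma~\ref{lem:interval} appears, up to the constant and with an interpolation proof, as \cite[Lemma A.1]{Mar26}. Treating the normalizing constant as a free parameter is the device of Silverman \cite{Sil82}, also known as the Poisson transform \cite{BC15}. Deriving progress from the monotonicity of a link function follows the Isotron and GLM-tron algorithms \cite{KS09,KKKS11}, and the telescoping estimate is the usual one in stochastic approximation \cite{NJLS09}. From \cite{DKTZ21} we keep the plan of choosing the degree so that the Taylor remainder beats the cost of extrapolation.

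\subsection{Our Results and Techniques}

\begin{informal}[Extrapolation Algorithm, Theorem~\ref{thm:main}]
The statistical Taylor theorem holds with the degree in \eqref{eq:old} and with
\[
N=(11d/\alpha)^{O(1+d^3M/\alpha^2)}\,e^{O(B)}\,\eps^{-9}.
\]
The algorithm uses one sample and one membership query to $S$ per step.
\end{informal}

Let $g$ be $f$ shifted by a constant so that $e^g$ integrates to $1$ over $S$, and let $p$ be a Taylor polynomial of $g$. The proof has three steps.
\begin{enumerate}
\item If a polynomial $q$ is very close to $g$ on a set of volume $\alpha/2$, then it is close to $g$ everywhere. Every point of the cube lies on a segment that meets this set substantially, and we interpolate along the segment (Lemma~\ref{lem:extrap}).
\item So if $q$ is inaccurate anywhere, it differs from $g$ on half of $S$. Since $\min\{e^q,H\}-e^g$ has the sign of $q-g$ for a large cap $H$, the gradient step then points towards $p$ (Lemma~\ref{lem:progress}).
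\item The squared distance to $p$ cannot become negative, so few iterates are inaccurate. We output a random one (Lemma~\ref{lem:sgd}).
\end{enumerate}

The whole proof consists of Section~\ref{sec:together} and Appendices~\ref{app:interval} and~\ref{app:multi}. Separately, we show that the same algorithm attains the sharper rate that \cite{DKTZ21} obtains in one dimension (Theorem~\ref{thm:oneD}). Our estimator is not the maximum likelihood polynomial, and we neither use nor reprove their intermediate results about that polynomial in higher dimensions.

\section{Definitions and Preliminaries}\label{sec:prelims}

\noindent\textbf{Notation.}
We write $K=[0,1]^d$. The symbol $\|\cdot\|_\infty$ denotes the supremum norm on $K$, and $\|\cdot\|$ the Euclidean norm. Logarithms are natural unless a base is shown. Let $\Pi_n$ be the space of polynomials in $d$ variables of total degree \emph{less than} $n$, constants included. Each of its monomials is a product of $n-1$ factors from $\{1,x_1,\dots,x_d\}$, so $m=\dim\Pi_n\le(d+1)^{n-1}$.

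\subsection{Smooth Log-Densities and Truncated Distributions}

\begin{definition}[\cite{DKTZ21}]
Fix an integer $k_0\ge1$, treated as a constant. A function $f:K\to\R$ belongs to $\LL(B,M)$ if $\|f\|_\infty\le B$ and, for every $n\ge k_0$, $f$ is $C^n$ and all its partial derivatives of order $n$ are at most $M^n$ in absolute value. For measurable $S\subseteq K$ of positive volume, $\D(f,S)$ is the distribution with density $\one_S\,e^f/\int_Se^f$.
\end{definition}

Throughout, $f\in\LL(B,M)$, $\vol(S)\ge\alpha>0$ and $\eps\in(0,1)$. The algorithm knows $B,M,k_0,\alpha,\eps$, and has samples from $\D(f,S)$ and a membership oracle for $S$. As in \cite{DKTZ21}, we count operations on real numbers, including evaluations of elementary functions and uniform random draws, and suppress bit complexity. Put
\[
g=f-\log\int_Se^f,\qquad A=\frac{11d}{\alpha},\qquad H=\frac{2e^{2B}}{\alpha}.
\]
The function $g$ is defined on all of $K$, and the samples have density $\one_Se^g$. Since $\alpha e^{-B}\le\int_Se^f\le e^B$,
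\begin{equation}\label{eq:range}
e^{-2B}\le e^g\le H/2\quad\text{on }K,\qquad\text{and hence}\qquad\|g\|_\infty\le\log H.
\end{equation}

\subsection{Taylor and Lagrange Remainders}

Let $n\ge k_0$ and $x,y\in K$. The $n$-th derivative of $t\mapsto g(x+t(y-x))$ is a sum of $d^n$ terms, each at most $M^n$ in absolute value. Therefore
\begin{equation}\label{eq:segment}
\frac1{n!}\Big|\frac{d^n}{dt^n}\,g\big(x+t(y-x)\big)\Big|\le\tau:=\frac{(Md)^n}{n!}\qquad(0\le t\le1).
\end{equation}
By the one-variable Taylor theorem, the Taylor polynomial $p\in\Pi_n$ of $g$ at the center of $K$ satisfies
\begin{equation}\label{eq:taylor}
\|p-g\|_\infty\le\tau.
\end{equation}
We also use the textbook error bound for Lagrange interpolation. If $h\in C^n[0,1]$ and $t_1,\dots,t_n\in[0,1]$ are distinct, then for all $t\in[0,1]$,
\begin{equation}\label{eq:lagrange}
\Big|h(t)-\sum_{i=1}^nh(t_i)\prod_{j\ne i}\frac{t-t_j}{t_i-t_j}\Big|\le\frac{\max|h^{(n)}|}{n!}.
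\end{equation}

\section{Single Dimensional Densities}\label{sec:oneD}

On an interval, extrapolation follows from \eqref{eq:lagrange}, because a set of positive measure contains well-separated nodes. The next lemma is proved in Appendix~\ref{app:interval}.

\begin{lemma}[Extrapolation on an Interval]\label{lem:interval}
Let $h\in C^n[0,1]$ satisfy $|h^{(n)}|/n!\le\tau$. If $|h|\le\delta$ on a set of measure at least $\lambda>0$, then $|h|\le(2e/\lambda)^n\delta+\tau$ on $[0,1]$.
\end{lemma}

This lemma is all that Section~\ref{sec:multi} takes from the single dimensional case. In return, the algorithm of that section recovers \cite[Theorem 3.4]{DKTZ21}, in which the dependence on $\alpha$ is milder than in \eqref{eq:old}. The proof is in Appendix~\ref{app:oneD}.

\begin{theorem}[1-D Statistical Taylor Theorem]\label{thm:oneD}
Let $d=1$. With $N=(2/\alpha)^{O(1+M+\log(1/\eps))}e^{O(B)}$ samples and $\poly(N)$ time, one can find a polynomial $q$ such that $\dtv(\D(f,K),\D(q,K))\le\eps$ with probability at least $99\%$.
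\end{theorem}

\section{Multi-Dimensional Densities}\label{sec:multi}

We now state the main theorem.

\begin{theorem}[Multi-Dimensional Statistical Taylor Theorem]\label{thm:main}
Let $f\in\LL(B,M)$, let $S\subseteq K$ be measurable with $\vol(S)\ge\alpha$, and let $\eps\in(0,1)$. There is an algorithm that draws
\[
N=(11d/\alpha)^{O(1+d^3M/\alpha^2)}\,e^{O(B)}\,\eps^{-9}
\]
samples from $\D(f,S)$, runs in time $\poly(N)$, and outputs the coefficients of a polynomial $q$ with zero constant term and
\[
\deg q\le\max\big\{k_0,\ 330\,d^3M/\alpha^2,\ 3+B+\tfrac12\log(1/\eps)\big\},
\]
such that $\dtv(\D(f,K),\D(q,K))\le\eps$ with probability at least $99\%$.
\end{theorem}

This implies the theorem with the parameters \eqref{eq:old}. The coefficient vector can be padded with zeros to any larger degree. For $\eps\le1/2$, say, the factor $(11d/\alpha)^{O(1)}\eps^{-9}$ is at most $(1/\eps)^{O(d+\log(1/\alpha))}$, and the rest of $N$ is $2^{\widetilde O(d^3M/\alpha^2+B)}$, where $\widetilde O$ hides a factor $\log(11d/\alpha)$.

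\subsection{Choosing the Degree -- The Extrapolation Lemma}

Restricting to a suitable segment carries Lemma~\ref{lem:interval} over to the cube. The proof is in Appendix~\ref{app:extrap}.

\begin{lemma}[Extrapolation]\label{lem:extrap}
Let $n\ge k_0$, $q\in\Pi_n$ and $\delta>0$. If $|q-g|\le\delta$ on a subset of $K$ of volume at least $\alpha/2$, then $\|q-g\|_\infty\le A^n\delta+\tau$.
\end{lemma}

Accordingly, we set $\delta=\eps/(4A^n)$ from now on. We call $n\ge k_0$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\tau\le\frac{\delta}{40H},\qquad\text{that is,}\qquad\frac{(AMd)^n}{n!}\le\frac{\eps}{160H}.
\end{equation}
We call $q\in\Pi_n$ \emph{bad} if $\|q-g\|_\infty>\eps/2$.

\subsection{Computing the Estimate}

Let $\phi=(\phi_1,\dots,\phi_m)$ be an orthonormal basis of $\Pi_n$ in $L^2(K)$. Algorithm~\ref{alg} is stochastic gradient descent on $q\mapsto\int_Se^q-\E_{X\sim\D(f,S)}q(X)$, except that $e^q$ is capped at $H$ in the gradient.

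\begin{algorithm}[H]
\caption{Capped stochastic gradient descent.}\label{alg}
\begin{algorithmic}[1]
\State $N\gets\lceil40^4H^6m/\delta^4\rceil$, \quad $\eta\gets1/\sqrt{mN}$, \quad $v_1\gets0\in\R^m$
\For{$t=1,\dots,N$}
\State Let $q_t=\langle v_t,\phi\rangle$. Independently draw $X_t\sim\D(f,S)$ and $Y_t$ uniform on $K$.
\State $\xi_t\gets\one_S(Y_t)\min\{e^{q_t(Y_t)},H\}\,\phi(Y_t)-\phi(X_t)$
\State $v_{t+1}\gets v_t-\eta\,\xi_t$
\EndFor
\State \textbf{return} $q_T$, where $T$ is independent and uniform on $\{1,\dots,N\}$
\end{algorithmic}
\end{algorithm}

The first lemma below says that the expected step from a bad polynomial points towards the Taylor polynomial $p$. It holds on all of $\Pi_n$, which is why no projection is needed. The second sums this over the iterations. The proofs are in Appendices~\ref{app:progress} and~\ref{app:sgd}.

\begin{lemma}[Progress]\label{lem:progress}
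If $n$ is admissible, then for every $q\in\Pi_n$,
\[
\int_S\big(\min\{e^q,H\}-e^g\big)(q-p)\ \ge\ \frac{\delta^2}{4H}\,\one\{q\text{ is bad}\}-2\tau^2.
\]
\end{lemma}

\begin{lemma}[Few Bad Iterates]\label{lem:sgd}
If $n$ is admissible, the output of Algorithm~\ref{alg} is bad with probability at most $1/100$.
\end{lemma}

\subsection{Putting Everything Together -- The Proof of Theorem~\ref{thm:main}}\label{sec:together}

Run Algorithm~\ref{alg} with
\[
n=\big\lceil\max\{k_0,\ eA^2Md,\ \log_A(160H/\eps)\}\big\rceil,
\]
and output $q=q_T-q_T(0)$ in the monomial basis. This $n$ is admissible, because
\[
\frac{(AMd)^n}{n!}\le\Big(\frac{eAMd}{n}\Big)^n\le A^{-n}\le\frac{\eps}{160H}.
\]

\noindent\textbf{Accuracy.}
By Lemma~\ref{lem:sgd}, $\|q_T-g\|_\infty\le\eps/2$ with probability at least $99\%$. In that event the density of $\D(q,K)=\D(q_T,K)$ is everywhere at least $e^{-\eps}$ times that of $\D(g,K)=\D(f,K)$. Their total variation distance is thus at most $1-e^{-\eps}\le\eps$.

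\smallskip
\noindent\textbf{Degree.}
We have $\deg q\le n-1$. The stated bound follows from $121e<330$, $\log A>2$ and $160H=320e^{2B}/\alpha\le A^3e^{2B}$.

\smallskip
\noindent\textbf{Samples and time.}
Since $m\le A^n$, we have $N=O(H^6A^{5n}\eps^{-4})$. The choice of $n$ gives
\[
A^n\le A\cdot\max\{A^{k_0},\ A^{eA^2Md},\ 160H/\eps\},
\]
which yields the stated bound on $N$. The basis $\phi$ is obtained from the monomials by Gram--Schmidt, using $\int_Kx_1^{a_1}\cdots x_d^{a_d}=\prod_i(a_i+1)^{-1}$. This computation and each iteration take $\poly(m,d)$ operations, and $m,d\le N$. \qed

\begin{remark}
For every $\theta\ge e$, the same calculation shows that $n=\lceil\max\{k_0,e\theta AMd,\log_\theta(160H/\eps)\}\rceil$ is admissible. We used $\theta=A$. The choice $\theta=e$ gives degree $O(1+d^2M/\alpha+B+\log\frac1{\alpha\eps})$. Taking $\theta$ arbitrarily large shows that $\eps^{-4-o(1)}$ samples suffice as $\eps\to0$ with the other parameters fixed.
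\end{remark}

\begin{thebibliography}{DGTZ18}
\small
\bibitem[BC15]{BC15} S.~Barthelm\'e and N.~Chopin. The Poisson transform for unnormalised statistical models. \emph{Statistics and Computing} 25, 2015. arXiv:1406.2839.
\bibitem[BG73]{BG73} Yu.~A.~Brudnyi and M.~I.~Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izvestiya} 7, 1973.
\bibitem[BS91]{BS91} A.~R.~Barron and C.-H.~Sheu. Approximation of density functions by sequences of exponential families. \emph{Annals of Statistics} 19, 1991.
\bibitem[CW01]{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Mathematical Research Letters} 8, 2001.
\bibitem[DGTZ18]{DGTZ18} C.~Daskalakis, T.~Gouleakis, C.~Tzamos and M.~Zampetakis. Efficient statistics, in high dimensions, from truncated samples. \emph{FOCS}, 2018.
\bibitem[DKTZ21]{DKTZ21} C.~Daskalakis, V.~Kontonis, C.~Tzamos and M.~Zampetakis. A statistical Taylor theorem and extrapolation of truncated densities. \emph{COLT}, 2021. Theorem numbers refer to arXiv:2106.15908.
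\bibitem[KKKS11]{KKKS11} S.~Kakade, A.~Kalai, V.~Kanade and O.~Shamir. Efficient learning of generalized linear and single index models with isotonic regression. \emph{NeurIPS}, 2011.
\bibitem[KS09]{KS09} A.~Kalai and R.~Sastry. The Isotron algorithm: high-dimensional isotonic regression. \emph{COLT}, 2009.
\bibitem[KZZ24]{KZZ24} A.~Kalavasis, I.~Zadik and M.~Zampetakis. Transfer learning beyond bounded density ratios. arXiv:2403.11963, 2024.
\bibitem[LWZ23]{LWZ23} J.~H.~Lee, A.~Wibisono and M.~Zampetakis. Learning exponential families from truncated samples. \emph{NeurIPS}, 2023.
\bibitem[Mar26]{Mar26} F.~Marbach. Time-iteration methods for controllability. arXiv:2602.19272, 2026.
\bibitem[NJLS09]{NJLS09} A.~Nemirovski, A.~Juditsky, G.~Lan and A.~Shapiro. Robust stochastic approximation approach to stochastic programming. \emph{SIAM Journal on Optimization} 19, 2009.
\bibitem[Rem36]{Rem36} E.~J.~Remez. Sur une propri\'et\'e des polyn\^omes de Tchebycheff. \emph{Comm. Inst. Sci. Kharkow} 13, 1936.
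\bibitem[Ren92]{Ren92} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. \emph{Journal of Symbolic Computation} 13, 1992.
\bibitem[Sil82]{Sil82} B.~W.~Silverman. On the estimation of a probability density function by the maximum penalized likelihood method. \emph{Annals of Statistics} 10, 1982.
\bibitem[WZS26]{WZS26} J.~Wei, M.~Zampetakis and J.~Sous. Extrapolation across phase transitions with polynomial and kernel regression: error bounds and power-law scaling. arXiv:2611.38278, 2026.
\bibitem[Yom13]{Yom13} Y.~Yomdin. Remez-type inequality for smooth functions. arXiv:1306.3641, 2013.
\end{thebibliography}

\appendix

\section{Deferred Proofs for Single Dimensional Densities}

\subsection{Proof of Lemma~\ref{lem:interval}}\label{app:interval}

The set $J=\{t\in[0,1]:|h(t)|\le\delta\}$ is compact and has measure at least $\lambda$. Let $t_1=\min J$, and let $t_{i+1}$ be the least point of $J$ that is at least $t_i+\lambda/n$. This point exists for $i<n$, since the part of $J$ below $t_i+\lambda/n$ is covered by $i$ intervals of length $\lambda/n$. We obtain nodes $t_1,\dots,t_n\in J$ with $|t_i-t_j|\ge|i-j|\lambda/n$. By \eqref{eq:lagrange}, for every $t\in[0,1]$,
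\[
|h(t)|\le\delta\sum_{i=1}^n\frac{(n/\lambda)^{n-1}}{(i-1)!\,(n-i)!}+\tau
=\delta\Big(\frac2\lambda\Big)^{n-1}\frac{n^n}{n!}+\tau
\le\Big(\frac{2e}\lambda\Big)^n\delta+\tau.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:oneD}}\label{app:oneD}

This proof relies on Section~\ref{sec:multi} and is not used there. We replace $g$ by the polynomial log-density that has the same low-order moments on $S$. The observation that this polynomial interpolates $g$ comes from \cite[Theorem 3.1]{DKTZ21}.

Let $n=\lceil\max\{k_0,e^2M,\log(4/\eps)\}\rceil$ and $F(r)=\int_S(e^r-e^gr)$ for $r\in\Pi_n$. By \eqref{eq:range}, $F(r)\ge H^{-1}\int_S|r|-C$ for some $C$ that depends only on $H$. Since $\int_S|r|$ is a norm on $\Pi_n$, the function $F$ has a minimizer $\tilde g$. Its first-order condition is
\begin{equation}\label{eq:moments}
\int_S(e^{\tilde g}-e^g)\,r=0\qquad\text{for all }r\in\Pi_n.
\end{equation}
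The difference $\tilde g-g$ has at least $n$ distinct zeros in $[0,1]$. Otherwise, take $r=\pm\prod_z(x-z)$, with $z$ ranging over its sign changes. For the right sign, the integrand in \eqref{eq:moments} is positive outside a finite set, a contradiction. Hence \eqref{eq:lagrange} gives $\|\tilde g-g\|_\infty\le M^n/n!\le e^{-n}\le\eps/4$.

Let $\tilde f=\tilde g+\log\int_Se^f$. It belongs to $\LL(B+1,0)$ with $n$ in the role of $k_0$, and $n$ is admissible for it because $\tau=0$. Taking $r=1$ in \eqref{eq:moments} shows that $\tilde g$ is its normalized log-density. Run Algorithm~\ref{alg} with this $n$ and with $(B+1,\eps/2)$ in place of $(B,\eps)$. The proof of Lemma~\ref{lem:sgd} for $\tilde f$ uses only two facts about the law of the samples:
\[
\E\phi(X_t)=\int_Se^{\tilde g}\phi\qquad\text{and}\qquad\E\|\phi(X_t)\|^2\le Hm/2.
\]
Both hold for $X_t\sim\D(f,S)$, by \eqref{eq:moments} and \eqref{eq:range}. So with probability at least $99\%$ we have $\|q_T-\tilde g\|_\infty\le\eps/4$, and hence $\|q_T-g\|_\infty\le\eps/2$. The total variation bound, the running time and the estimate $N=O(H^6A^{5n}\eps^{-4})$ follow as in Section~\ref{sec:together}. \qed

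\section{Deferred Proofs for Multi-Dimensional Densities}\label{app:multi}

\subsection{Proof of Lemma~\ref{lem:extrap}}\label{app:extrap}

Let $E=\{y\in K:|q(y)-g(y)|\le\delta\}$. By continuity it suffices to bound $|q(x)-g(x)|$ at an interior point $x$ of $K$. For a unit vector $u$, let $\rho(u)$ be the distance from $x$ to $\partial K$ in direction $u$, and let $\lambda(u)$ be the measure of $J_u=\{t\in[0,1]:x+t\rho(u)u\in E\}$. In polar coordinates around $x$,
\[
\frac\alpha2\le\vol(E)=\int\rho(u)^d\int_{J_u}t^{d-1}\,dt\,du\le\int\rho(u)^d\lambda(u)\,du,
\qquad
\int\rho(u)^d\,du=d\,\vol(K)=d.
\]
Thus $\lambda(u)\ge\alpha/(2d)$ for some $u$. Apply Lemma~\ref{lem:interval} to $h(t)=(q-g)(x+t\rho(u)u)$ with $\lambda=\alpha/(2d)$. Its hypothesis on $h^{(n)}$ holds by \eqref{eq:segment}, because $\deg q<n$. As $4ed/\alpha\le A$, we get $|h(0)|\le A^n\delta+\tau$. \qed

\subsection{Proof of Lemma~\ref{lem:progress}}\label{app:progress}

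Put $w=\min\{e^q,H\}-e^g$ and $W=\{x\in S:|q(x)-g(x)|>\delta\}$. Since $H\ge2e^g$, the function $w$ has the sign of $q-g$. Recall that $|p-g|\le\tau\le\delta/2$ by \eqref{eq:taylor} and \eqref{eq:admissible}, and that $\delta\le1$.

\emph{On $W$}, the difference $q-p$ also has the sign of $q-g$, and $|q-p|\ge\delta/2$. Moreover, $|w|\ge e^g\min\{e^\delta-1,\,1,\,1-e^{-\delta}\}\ge e^g\delta/2$. Hence $w\,(q-p)\ge e^g\delta^2/4$.

\emph{On $S\setminus W$}, the product $w\,(q-p)$ is negative only where $q$ lies between $g$ and $p$. There $|q-p|\le\tau$ and $|w|\le e^g(e^\tau-1)\le2\tau e^g$. Hence $w\,(q-p)\ge-2\tau^2e^g$.

Integrating, and using $\int_Se^g=1$, we obtain
\[
\int_Sw\,(q-p)\ge\frac{\delta^2}4\int_We^g-2\tau^2.
\]
If $q$ is bad, then $\|q-g\|_\infty>\eps/2\ge A^n\delta+\tau$, so Lemma~\ref{lem:extrap} forces $\vol(S\setminus W)<\alpha/2$. Then $\vol(W)\ge\alpha/2$, and \eqref{eq:range} gives $\int_We^g\ge e^{-2B}\alpha/2=1/H$. \qed

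\subsection{Proof of Lemma~\ref{lem:sgd}}\label{app:sgd}

Write $p=\langle v^*,\phi\rangle$. By orthonormality, $\|v^*\|=\|p\|_{L^2(K)}\le\log H+\tau\le H$. Orthonormality also gives $\E\|\phi(Y_t)\|^2=m$, and with \eqref{eq:range} it gives $\E\|\phi(X_t)\|^2\le Hm/2$. Thus $\E\|\xi_t\|^2\le2H^2m+Hm\le3H^2m$.

Since $\langle\phi,v_t-v^*\rangle=q_t-p$ and $\E\phi(X_t)=\int_Se^g\phi$,
\[
\E\big[\langle\xi_t,v_t-v^*\rangle\mid v_t\big]=\int_S\big(\min\{e^{q_t},H\}-e^g\big)(q_t-p).
\]
Expanding the square and applying Lemma~\ref{lem:progress}, we get
\[
\E\|v_{t+1}-v^*\|^2\le\E\|v_t-v^*\|^2-2\eta\Big(\frac{\delta^2}{4H}\Pr[q_t\text{ is bad}]-2\tau^2\Big)+3\eta^2H^2m.
\]
Sum over $t=1,\dots,N$. As $v_1=0$, $\eta^2mN=1$ and $\eta N=\sqrt{N/m}$,
\[
0\le H^2-2\sqrt{N/m}\,\Big(\frac{\delta^2}{4H}\Pr[q_T\text{ is bad}]-2\tau^2\Big)+3H^2.
\]
By \eqref{eq:admissible} and the choice of $N$,
\[
\Pr[q_T\text{ is bad}]\le\frac{8H\tau^2}{\delta^2}+\frac{8H^3}{\delta^2}\sqrt{\frac mN}\le\frac1{200}+\frac1{200}.
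\]
\qed

\end{document}
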